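\documentclass[leqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,tikz-cd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Sph}{\mathbf S}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\HZ}{\mathrm H\mathbf Z}
\newcommand{\KMW}{\mathbf K^{MW}}
\newcommand{\KM}{\mathbf K^{M}}
\newcommand{\KW}{\mathbf K^{W}}
\newcommand{\kM}{\mathbf k^{M}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\et}{\text{\rm\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

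\title{The Morel Structure Conjecture over a Base Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Morel structure conjecture holds over a Noetherian scheme if and only if \(2\) is locally invertible or nilpotent on it. The condition is sufficient over any qcqs scheme, so the conjecture holds for all such schemes over a field. It fails over \(\Z\), and we compute the error term over Dedekind schemes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In topology, the bottom Postnikov layer of the sphere represents ordinary cohomology. The motivic sphere \(\Sph\) has several bottom layers. The homotopy t-structure produces Milnor--Witt K-theory, and the slice filtration produces motivic cohomology \(\HZ\). Combining the two produces Milnor--Witt motivic cohomology, which enters the generalized slices of Hermitian K-theory. The Morel structure conjecture predicts that the third layer is glued from the first two. Over perfect fields it was proved by Bachmann \cite[Thm.~17]{Ba17} in characteristic different from \(2\) and by Bertizzolo \cite{Be} in characteristic \(2\).

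The conjecture makes sense over any base scheme \(S\). Write \(\pi_m\) for homotopy objects in the homotopy t-structure on \(\SH(S)\), and \(f^n\) for the \(n\)-effective cover. With \(h=2+\eta[-1]\), put
\[
\KMW_S=\pi_0\Sph,\qquad \KM_S=\KMW_S/(\eta),\qquad \KW_S=\KMW_S/(h),\qquad \kM_S=\KW_S/(\eta),
\]
where the quotients are cokernels in the heart. Over a field these are the usual homotopy modules, by Morel's theorem. The two parts of the conjecture assert that the squares
\begin{equation}\label{eq:squares}
\begin{tikzcd}
f^0\KMW_S \ar[r]\ar[d] & \KMW_S\ar[d] && f^0\KW_S\ar[r]\ar[d] & \KW_S\ar[d]\\
f^0\KM_S\ar[r] & \KM_S && f^0\kM_S\ar[r] & \kM_S
\end{tikzcd}
\end{equation}
are cartesian. The answer depends on the closed subset \(V(2)\subset S\). It is open exactly when \(S\) is the disjoint union of a scheme on which \(2\) is invertible and one on which \(2\) is nilpotent.

\begin{theorem}\label{thm:yes}
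Let \(S\) be a qcqs scheme in which \(V(2)\) is open. Then both squares \eqref{eq:squares} are cartesian. Moreover, \(\KW\) is stable under arbitrary base change between such schemes, and \(\KW_S\) is effective if \(2\) is nilpotent on \(S\).
\end{theorem}

\begin{theorem}\label{thm:no}
Let \(S\) be a Noetherian scheme in which \(V(2)\) is not open, for example \(\Spec\Z\). Then neither of the squares \eqref{eq:squares} is cartesian.
\end{theorem}

This settles the conjecture over every Noetherian scheme. The Noetherian hypothesis cannot be removed from Theorem \ref{thm:no}; see Remark \ref{rmk:nonnoeth}. In dimension one the failure can be measured exactly. We write \(E\{n\}=E\otimes\Gm^{\otimes n}\).

\begin{theorem}\label{thm:dedekind}
Let \(D\) be a Dedekind scheme flat over \(\Z\), and let \(i:Z\to D\) be the reduced fiber over \(2\).
\begin{enumerate}
\item In both squares \eqref{eq:squares}, the map from the upper left corner to the pullback has cofiber
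\[ i_*(\HZ/2)\{-1\}[2]. \]
Both squares become cartesian when \(f^0\) is replaced by \(f^{-1}\).
\item We have \(i^!\KW_D\simeq\KW_Z\{-1\}[-1]\), and there is a cofiber sequence
\[ \big(\KW_Z\{-1\}\oplus\KW_Z\{-2\}\big)[2]\longrightarrow i^*\KW_D\longrightarrow\KW_Z. \]
\end{enumerate}
\end{theorem}

Thus Witt K-theory has the expected residue sequence at \(2\), but is not stable under reduction modulo \(2\). The cause is visible modulo \(\eta\). Away from \(2\), the spectrum \(\kM\) is the cofiber of \(\tau\) on \(\HZ/2\), which costs one negative Tate twist. The class \(\tau\) does not extend over \(2\), and the residue there costs a second twist. The conjecture has room for only one.

Over a field, the lower left corners of \eqref{eq:squares} are \(\HZ\) and \(\HZ/2\). In mixed characteristic we do not know whether \(f^0\KM_S\simeq\HZ_S\) always holds. The classification is unchanged if one insists on motivic cohomology in that corner.

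\begin{corollary}\label{cor:HZ}
For every qcqs scheme \(S\) we have \(\pi_0\HZ_S\simeq\KM_S\). Put \(T_S=\HZ_S\times_{\KM_S}\KMW_S\).
\begin{enumerate}
\item If \(V(2)\) is open, then \(T_S\) is the truncation \(\tau^{\mathrm{eff}}_{\le0}\Sph\) in the effective homotopy t-structure, and \(f^0\kM_S\simeq\HZ_S/2\).
\item If \(S\) is Noetherian and \(V(2)\) is not open, then \(T_S\) is not effective.
\item If \(S\) is a scheme over a field, then \(f^0\KM_S\simeq\HZ_S\), and so \(f^0\KMW_S\simeq T_S\).
\end{enumerate}
\end{corollary}

Let us place these statements among earlier results. For Dedekind schemes containing \(1/2\), Theorem \ref{thm:yes} is contained in work of Bachmann \cite{Ba22}, who also announces a cdh extension. Bachmann, Elmanto and Morrow \cite[\S10]{BEM} develop the Hermitian theory over all qcqs \(\Z[1/2]\)-schemes. We therefore claim no novelty for that case, and include it because the same proof covers it. The new cases are singular schemes in characteristic \(2\) and mixed characteristic \((0,2)\). In the latter setting, Kolderup, R\"ondigs and {\O}stv{\ae}r \cite{KRO} study Milnor--Witt motivic cohomology through the slices of Hermitian K-theory, and R\"ondigs \cite{Ro} computes the groups in the zeroth stem of \(\Sph\) over \(\Z\). Our statements concern the whole homotopy module.

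Both main proofs follow an idea of \cite{Ba22} and \cite{Be}: an error term that vanishes modulo \(\eta\) is independent of the weight, so it can be examined in large weight, where the powers of the fundamental ideal degenerate. The work lies in showing that this degeneration survives pullback. For Theorem \ref{thm:yes} we use the cdh left Kan extensions of \cite{BEM}, and replace resolution of singularities by Kato's description of the Witt group. For Theorem \ref{thm:no} we use the Bloch--Kato filtration on vanishing cycles, which Spitzweck \cite{Sp} used to study base change for \(\HZ\).

\subsection{Outline}
Section \ref{sec:prelim} reformulates the conjecture and collects the results we quote. Section \ref{sec:pure} proves Theorem \ref{thm:yes}. Section \ref{sec:mixed} proves Theorems \ref{thm:no} and \ref{thm:dedekind}. Section \ref{sec:HZ} proves Corollary \ref{cor:HZ}.

\subsection{Conventions}
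All schemes are qcqs. The symbol \(E/x\), without parentheses around \(x\), denotes a cofiber. Transcendence degrees are taken over the prime field. Presheaves are extended to cofiltered limits of schemes by filtered colimits. We put \(I^n=W\) for \(n\le0\).

\section{Preliminaries}\label{sec:prelim}

\subsection{SH over a base}
For \(E\in\SH(S)\) and an \(S\)-scheme \(X\), let \(E(X,n)\) be the mapping spectrum from \(\Sph\) to \(E_X\{n\}\) in \(\SH(X)\). The connective part of the homotopy t-structure is generated by the objects \(\Sigma^\infty_+X\{n\}\) with \(X\in\Sm_S\) and \(n\in\Z\). So \(E\) is coconnective if and only if all the \(E(X,n)\) with \(X\) smooth are. We call \(E\) \emph{acyclic} if \(f^0E=0\), that is, if \(E(-,0)\) vanishes on \(\Sm_S\). Every map from an effective spectrum to an acyclic one is zero.

We use the following standard facts; see \cite[App.~B]{BH}, \cite{Mo} and \cite[Prop.~3.7]{Ci}.
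\begin{enumerate}
\item[(P1)] Pullbacks preserve connective and effective spectra. Pushforwards preserve coconnective and acyclic spectra. Pro-smooth pullbacks are t-exact. Over a Noetherian scheme of finite dimension, being connective, effective or very effective can be tested on residue fields.
\item[(P2)] Let \(i\) be a closed immersion with quasi-compact open complement \(j\). Then \(i_*\) is t-exact. A spectrum \(E\) is effective if and only if \(i^*E\) and \(j^*E\) are. It is coconnective if and only if \(i^!E\) and \(j^*E\) are. Nil-thickenings change neither \(\SH\) nor these notions.
\item[(P3)] Over a field, the heart is the category of homotopy modules. Evaluation on function fields of smooth varieties is exact and conservative. Pushforward along a finite field extension is t-exact and conservative.
\item[(P4)] Each \(E(-,n)\) is a cdh sheaf. If \(S=\lim S_\alpha\) with affine transition maps, and \(E\) is the colimit of the pullbacks of a compatible system \(E_\alpha\in\SH(S_\alpha)\), then \(E(X,n)=\colim E_\alpha(X_\alpha,n)\) for \(X=\lim X_\alpha\) of finite presentation over \(S\).
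\end{enumerate}

\subsection{A reformulation}
\begin{lemma}\label{lem:reform}
Let \(F\) be the fiber of the right vertical map in one of the squares \eqref{eq:squares}.
\begin{enumerate}
\item The map from the upper left corner to the pullback has the same cofiber as \(f^0F\to F\). In particular, the square is cartesian if and only if \(F\) is effective.
\item If \(\KW_S/\eta\) is coconnective, then \(F\simeq\KW_S\{1\}\) for both squares.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because \(f^0\) is exact. In (2), the hypothesis says that \(\eta:\KW_S\{1\}\to\KW_S\) is a monomorphism, which settles the second square. In the first square, \(F\) is the image of \(\eta\) on \(\KMW_S\). The relation \(\eta h=0\) holds over \(\Z\) \cite{DI}, so \(F\) is the image of a map \(\KW_S\{1\}\to\KMW_S\). This map is a monomorphism, since its composite with the projection to \(\KW_S\) is \(\eta\).
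\end{proof}

\subsection{Witt K-theory and motivic cohomology}
\begin{theorem}[Morel, Kato, Carlier, Voevodsky, Geisser--Levine, Bachmann, Bertizzolo]\label{thm:known}
Let \(B\) be the spectrum of a field or of \(\Z[1/2]\).
\begin{enumerate}
\item On \(\Sm_B\) we have \(\KW_B(-,n)=R\Gamma_\Nis(-,I^n)\), and \(\KW_B/\eta\simeq\kM_B\). These spectra are stable under base change between such \(B\).
\item If \(2=0\) on \(B\), then \(\kM_B\simeq\HZ/2\). Otherwise there is a cofiber sequence \((\HZ/2)\{-1\}[1]\xrightarrow{\tau}\HZ/2\to\kM_B\).
\item The spectrum \(\KW_B\{1\}\) is effective. If \(2=0\) on \(B\), then \(\KW_B\) is effective.
\end{enumerate}
\end{theorem}
For perfect fields see \cite{Ba17,Be}; part (3) is their main result, by Lemma \ref{lem:reform}. Other fields follow by pro-smooth base change. Over \(\Z[1/2]\), Bachmann \cite[Thm.~1.1, \S\S2--3]{Ba22} constructs a coconnective ring spectrum with properties (1) and (2). The map to it from \(\Sph/h\) has \(1\)-connective fiber on residue fields. By (P1) it is therefore our \(\KW_B\), and (3) holds.

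\begin{theorem}[{Bachmann--Elmanto--Morrow \cite[\S1]{BEM}}]\label{thm:BEM}
The spectrum \(\HZ_S=s^0\Sph\) is stable under base change, and \(\HZ(-,0)=R\Gamma_{\mathrm{cdh}}(-,\Z)\). There are multiplicative equivalences
\[
\Z/2(n)\simeq L_{\mathrm{cdh}}\tau^{\le n}R\Gamma_\et(-,\Z/2)\ \text{ on \(\Z[1/2]\)-schemes},\qquad
\Z/p(n)\simeq R\Gamma_{\mathrm{cdh}}(-,\Omega^n_{\log})[-n]\ \text{ on \(\F_p\)-schemes}.
\]
\end{theorem}

We also need the behavior of \(I^n(F)\) for large \(n\), where \(F\) is a field with \(\trdeg F\le d\).
\begin{enumerate}
\item[(W1)] In characteristic \(2\), we have \(I^n(F)=0\) for \(n>d\) \cite[Thm.~5]{Mi}.
\item[(W2)] Otherwise, \(2:I^n(F)\to I^{n+1}(F)\) is bijective for \(n>d+2\). In this range \(I^n(F)=0\) if \(F\) is not formally real. See \cite[Prop.~2.3]{Ba22} and its proof.
\end{enumerate}

\subsection{Two results of Kato and Bloch--Kato}
For an \(\F_2\)-algebra \(R\) with Frobenius \(\varphi\), put
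\[
P(R)=\varphi_*R\otimes_R\varphi_*R,\qquad \Gamma(R)=\Gamma^2_R(\varphi_*R),
\]
where \(\Gamma^2\) is the divided square. There is a natural additive map
\[
\delta:\Gamma(R)\to P(R),\qquad c\cdot\gamma_2(m)\mapsto c^2m\otimes m-c\otimes m,
\]
and we let \(\nu(R)\) be its kernel. If \(\varphi\) is flat, then \(\Gamma(R)\) is the group of symmetric tensors in \(P(R)\), so \(\nu(R)\subset P(R)\).

\begin{theorem}[{Kato \cite[Thm.~(1)]{Ka}; for this form see \cite[Cor.~2.5]{Do}}]\label{thm:Kato}
For a field \(F\) of characteristic \(2\), the ring map \(W(F)\to P(F)\), \(\langle a\rangle\mapsto a^{-1}\otimes a\), is an isomorphism onto \(\nu(F)\).
\end{theorem}

\begin{theorem}[{Bloch--Kato \cite[Cor.~1.4.1]{BK}}]\label{thm:BK}
Let \(Y\) be smooth over a discrete valuation ring of mixed characteristic \((0,2)\), with special fiber \(i\) and generic fiber \(j\). The \'etale sheaf \(M^n=i^*R^nj_*\Z/2\) surjects onto \(\Omega^n_{\log}\oplus\Omega^{n-1}_{\log}\). The kernel has a finite filtration whose graded pieces are sums of sheaves \(\Omega^a\) and \(\Omega^a/\ker d\).
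\end{theorem}
Here differentials are absolute and the residue field may be imperfect. The reference takes the ring to be complete, but completion does not change \(M^n\) \cite{Fu}. The graded pieces of the kernel are quasi-coherent modules via Frobenius.

\section{Away from mixed characteristic \((0,2)\)}\label{sec:pure}

\subsection{The proof}
In this section \(B\) is \(\Spec\F_2\) or \(\Spec\Z[1/2]\). The following result is proved in \S\ref{ss:coconn}.

\begin{theorem}\label{thm:coconn}
For every morphism \(g:S\to B\), the spectra \(g^*\KW_B\) and \(g^*\kM_B\) are coconnective.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:yes}]
By (P2) we may assume that there is a morphism \(g:S\to B\). The map \(\Sph/h\to g^*\KW_B\) has \(1\)-connective fiber by (P1), and its target is coconnective. Hence \(\KW_S\simeq g^*\KW_B\), which gives stability under base change. It also shows that \(\KW_S/\eta\simeq g^*\kM_B\) is coconnective. By Theorem \ref{thm:known}(3), \(\KW_S\{1\}\) is effective, and so is \(\KW_S\) when \(B=\Spec\F_2\). Now apply Lemma \ref{lem:reform}.
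\end{proof}

\subsection{Left Kan extensions}
For \(E\in\SH(B)\), left Kan extend \(E(-,n)\) from \(\Sm_B\) to \(B\)-schemes of finite type, and let \(\cL E(-,n)\) be the cdh sheafification. This construction is exact in \(E\), and there is a natural map \(\cL E(-,n)\to E(-,n)\).

Equivalences of cdh sheaves are detected on henselian valuation rings \(V\) \cite[\S2.4]{EHIK}. Such a ring has a simplicial resolution \(R_\bullet\to V\) by ind-smooth \(B\)-algebras, with each \(R_m\to V\) a henselian surjection, for which
\begin{equation}\label{eq:res}
\cL E(V,n)\simeq|E(R_\bullet,n)|;
\end{equation}
see \cite[proof of Prop.~A.0.1]{EHKSY}. Each \(R_m\) is henselian local, so it has no higher Nisnevich cohomology.

The next two lemmas are standard; compare \cite[\S3.2.1]{BEM} and \cite[\S2.4]{EHIK}.

\begin{lemma}\label{lem:pullback}
Suppose that, for all \(n\), the sheaf \(\cL E(-,n)\) is \(\A^1\)-invariant and the bonding map \(\cL E(-,n)\to\Omega_{\Gm}\cL E(-,n+1)\) is an equivalence. Then \(\cL E(-,n)\simeq E(-,n)\) for all \(n\).
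\end{lemma}
\begin{proof}
Let \(E'\) be the \(\Gm\)-prespectrum formed by the left Kan extensions. Its restriction to \(\Sm_X\) is the presheaf pullback of \(E\), whose motivic stabilization is \(E_X\). Stabilization is computed by applying Nisnevich sheafification, the singular construction and \(\colim_r\Omega^r_{\Gm}\). All three commute with restriction to \(\Sm_X\). Hence \((E(-,n))_n\) is the stabilization of \(E'\). By (P4) it is also the cdh-local stabilization of \(E'\). The hypothesis says that \(\cL E\) is this cdh-local stabilization as well.
\end{proof}

\begin{lemma}\label{lem:dim}
Let \(G\) be a cdh sheaf of spectra on \(B\)-schemes of finite type. Suppose that \(G\) vanishes on all henselian valuation rings whose fraction field has transcendence degree at most \(d\). Then \(G(X)=0\) whenever \(\dim X\le d\).
\end{lemma}
\begin{proof}
Use induction on \(\dim X\). By descent for closed covers we may take \(X\) integral. By induction and cdh descent, \(G(X)\simeq G(X')\) for every modification \(X'\to X\). So \(G(X)\) is the spectrum of global sections of the induced sheaf on the limit of the small Nisnevich topoi of the \(X'\). That topos is hypercomplete. Its points are henselian valuation rings with fraction field algebraic over the function field of \(X\), and \(G\) vanishes on these.
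\end{proof}

\begin{lemma}\label{lem:kM}
We have \(\cL\kM_B(-,n)\simeq\kM_B(-,n)\), and this sheaf is discrete on henselian valuation rings.
\end{lemma}
\begin{proof}
By Theorems \ref{thm:known}(2) and \ref{thm:BEM}, the value of \(\kM_B(-,n)\) on \(V\) is \(H^n_\et(V,\Z/2)\) or \(\Omega^n_{\log}(V)\), according to the choice of \(B\). In the first case, \eqref{eq:res} gives the same answer because \'etale cohomology of a henselian local ring depends only on the residue field. In the second case, \(V\) is Cartier smooth \cite[\S2]{KM}, and on Cartier smooth algebras \(\Omega^n_{\log}\) is left Kan extended from smooth algebras \cite[Prop.~5.1]{LM}.
\end{proof}

The following lemma takes the place of resolution of singularities.

\begin{lemma}\label{lem:Witt}
Let \(V\) be a henselian valuation ring of characteristic \(2\) with fraction field \(F\). Then \(\cL\KW_{\F_2}(V,n)\) is discrete and embeds in \(I^n(F)\).
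\end{lemma}
\begin{proof}
\emph{Step 1: on smooth \(\F_2\)-algebras, \(\nu\) is the unramified Witt sheaf.} Let \(R\) be a smooth domain with fraction field \(L\). Then \(\nu(R)=\nu(L)\cap P(R)\), and \(P(R)\) is a projective \(R\)-module through the first factor. So membership in \(\nu(R)\) is tested at height one primes.

Let \(\cO\) be the local ring at such a prime, with residue field \(\kappa\). Choose a \(2\)-basis \(x_1,\dots,x_d\) of \(\cO\) in which \(x_1\) is a uniformizer. With \(e_a=x_a\otimes1+1\otimes x_a\) we have
\[
P(\cO)=\cO[e_1,\dots,e_d]/(e_1^2,\dots,e_d^2),\qquad P(\kappa)=P(\cO)/(x_1,e_1),\qquad \langle x_1\rangle=1+e_1/x_1.
\]
Write \(\alpha\in W(L)\) as \(\alpha_0+\langle x_1\rangle\alpha_1\), where \(\alpha_0,\alpha_1\) are sums of classes of units. Then \(\alpha\in P(\cO)\) if and only if \(e_1\alpha_1\in x_1P(\cO)\). This holds if and only if \(\alpha_1\) dies in \(P(\kappa)\). By Theorem \ref{thm:Kato}, this means that the residue \(\bar\alpha_1\in W(\kappa)\) of \(\alpha\) is zero. Hence \(\nu(R)\) is the unramified Witt group.

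The identification clearly respects dominant maps. It respects restriction to a smooth divisor because the unramified classes at \(\cO\) are generated by the \(\langle u\rangle\) with \(u\in\cO^\times\) \cite[Thm.~3.22]{Mo}, and both restrictions send \(\langle u\rangle\) to \(\langle\bar u\rangle\). Every morphism of smooth schemes is locally a composite of maps of these two kinds.

\emph{Step 2: \(\coker\delta\) is unchanged by henselian surjections \(R\to R/\mathfrak a\).} Both \(\Gamma\) and \(P\) preserve surjections, and the kernel on \(P\) is generated by the elements \(x\otimes m\) and \(m\otimes x\) with \(x\in\mathfrak a\). Hensel's lemma solves \(c^2m-c=x\), and then \(x\otimes m=\delta(c\cdot\gamma_2(m))\). Moreover,
\[ x\otimes m+m\otimes x=\delta\big(\gamma_2(x+m)-\gamma_2(x)-\gamma_2(m)\big). \]
So the kernel on \(P\) lies in the image of \(\delta\).

\emph{Step 3.} Take \(R_\bullet\) as in \eqref{eq:res}. Steps 1 and 2 give an exact sequence of simplicial abelian groups
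\[
0\to W(R_\bullet)\to\Gamma(R_\bullet)\xrightarrow{\delta}P(R_\bullet)\to\coker(\delta_V)\to0
\]
with constant last term. Frobenius is flat on each \(R_m\). It is also flat on \(V\), since torsion-free \(V\)-modules are flat. Hence the middle terms compute the derived divided square and the derived tensor square of the flat \(V\)-module \(\varphi_*V\). These are \(\Gamma(V)\) and \(P(V)\) \cite[I.4.2.2]{Il}. Therefore \(|W(R_\bullet)|\simeq\nu(V)\), which embeds in \(\nu(F)=W(F)\). This proves the lemma for \(n\le0\).

For \(n\ge0\), the connective spectrum \(|I^{n+1}(R_\bullet)|\) is the fiber of \(|I^n(R_\bullet)|\to\cL\kM(V,n)\). The target is discrete by Lemma \ref{lem:kM}. By induction, each \(|I^n(R_\bullet)|\) is discrete and embeds in \(W(F)\). Its image is that of \(I^n(R_0)\), which lies in \(I^n(F)\).
\end{proof}

\subsection{Coconnectivity of Witt K-theory}\label{ss:coconn}
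\begin{proof}[Proof of Theorem \ref{thm:coconn}]
By (P4) it suffices to show that \(\kM_B(X,n)\) and \(\KW_B(X,n)\) are coconnective for \(X\) of finite type over \(B\). For \(\kM_B\) this follows from Lemma \ref{lem:kM}.

Let \(E=\KW_B\) if \(B=\Spec\F_2\). Otherwise let \(E=\KW_B/\rho\), where \(\rho=[-1]\). We claim that
\begin{equation}\label{eq:vanish}
\cL E(X,n)=0\qquad\text{for } n>\dim X+3.
\end{equation}
By Lemma \ref{lem:dim} this can be checked on henselian valuation rings \(V\), with \(\dim X\) replaced by the transcendence degree of the fraction field. Over \(\F_2\), use Lemma \ref{lem:Witt} and (W1). Over \(\Z[1/2]\), the value of \(I^n\) on a henselian local ring depends only on the residue field \(\kappa\). By \eqref{eq:res}, \(\cL E(V,n)\) is then the cone of \(\pm2:I^{n-1}(\kappa)\to I^n(\kappa)\), and (W2) applies.

Fix \(X\) and consider the cofibers of the two maps
\[
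\cL E(X,n)\to\cL E(\A^1_X,n),\qquad \cL E(X,n)\to\Omega_{\Gm}\cL E(X,n+1).
\]
They are exact functors of \(E\). They vanish for \(E/\eta\) by Lemma \ref{lem:kM}, since \(E/\eta\) is \(\kM_B\) or \(\kM_B/\rho\). So for \(E\) they are independent of \(n\), and \eqref{eq:vanish} shows that they vanish. Lemma \ref{lem:pullback} now gives \(E(X,n)=0\) for \(n\gg0\).

Let \(m\ge1\). Since \(\kM_B(X,n)\) is coconnective, \(\eta\) identifies the groups \(\pi_m\KW_B(X,n)\) for all \(n\). Over \(\F_2\) they are therefore zero. Over \(\Z[1/2]\), multiplication by \(\rho\) is invertible in large weight, so they are isomorphic to \(\pi_m(\KW_B[\rho^{-1}](X,0))\). By \cite[Thm.~35]{Ba18}, \(\SH(X)[\rho^{-1}]\) is the category of hypersheaves of spectra on the small real \'etale site of \(X\), compatibly with pullback. The stalk of \(\KW_B[\rho^{-1}]\) at a real closed field \(F\) is the discrete group \(\colim_nI^n(F)\). So this sheaf and its global sections are coconnective.
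\end{proof}

\section{Mixed characteristic \((0,2)\)}\label{sec:mixed}

\subsection{The proof}
Let \(V\) be a discrete valuation ring with uniformizer \(\varpi\), fraction field \(K\) of characteristic \(0\), and residue field \(k\) of characteristic \(2\). With \(i\) and \(j\) the inclusions of the two points, put
\[ Q_V=i^*j_*\KW_K\in\SH(k). \]
The following computation is carried out in \S\ref{ss:nearby}.

\begin{theorem}\label{thm:nearby}
We have \(\pi_mQ_V=0\) for \(m\ne0,2\), and
\[
\pi_0Q_V\simeq\KW_k\oplus\KW_k\{-1\},\qquad \pi_2Q_V\simeq\KW_k\{-1\}\oplus\KW_k\{-2\}.
\]
The first summand of \(\pi_0\) is generated by the unit. There is a map \(Q_V\to\kM_k\{-2\}[2]\) which on \(\pi_2\) is the projection to the second summand followed by reduction modulo \(\eta\).
\end{theorem}

For a scheme \(S\), write \(i:Z\to S\) for the inclusion of \(V(2)\), with its reduced structure, and \(j:U\to S\) for the open complement. Put \(G=i^*j_*\KW_U\).

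\begin{lemma}\label{lem:glue}
Suppose that \(\pi_mG=0\) for \(m\ne0,2\), that \(G\) is bounded, and that \((\pi_0G)/\eta\) is coconnective. Then there are cofiber sequences
\[
(\pi_2G)[2]\to i^*\KW_S\to\KW_Z,\qquad i^!\KW_S\to\KW_Z\to\pi_0G.
\]
Moreover, \(\KW_S/\eta\) is coconnective. The two squares \eqref{eq:squares} are each cartesian if and only if \((\pi_2G)\{1\}\) is effective.
\end{lemma}
\begin{proof}
We have \(j^*\KW_S=\KW_U\), so localization gives a cofiber sequence \(i^!\KW_S\to i^*\KW_S\to G\). Its first term is coconnective. Hence the second map is an equivalence on \(\tau_{\ge2}\) and a monomorphism on \(\pi_1\). In particular \(\pi_1i^*\KW_S=0\). Since \(i^*\) is right t-exact, \(i^*\KW_S\) is connective with \(\pi_0\) equal to \(\pi_0i^*(\Sph/h)=\KW_Z\). This gives both sequences.

By \S\ref{sec:pure}, \(\KW_U/\eta\) and \(\KW_Z/\eta\) are coconnective. The second sequence shows that \(i^!(\KW_S/\eta)\) is coconnective, and so \(\KW_S/\eta\) is coconnective by (P2). By Lemma \ref{lem:reform}, each square is cartesian if and only if \(\KW_S\{1\}\) is effective. Both \(\KW_U\{1\}\) and \(\KW_Z\{1\}\) are effective by \S\ref{sec:pure}. The last claim thus follows from (P2) and the first sequence.
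\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Since \(Z\) is not open, it meets the closure \(\overline U\). Let \(x\) be a generic point of \(\overline U\cap Z\). By Krull's principal ideal theorem, \(\overline U\) has dimension one at \(x\). By Lemma \ref{lem:reform}(1) and (P1), a square that is cartesian over \(S\) is cartesian over the henselization at \(x\). So we may assume that \(S\) is henselian local with closed point \(x\), and that \(\overline U\) has dimension one.

Now \(U\) is a nonempty finite set of points of characteristic \(0\). By the Krull--Akizuki theorem, the normalization of \(\overline U\) is a finite disjoint union \(\widetilde S=\coprod_a\Spec V_a\) of spectra of discrete valuation rings. Their residue fields \(k_a\) are finite over that of \(x\). Let \(p_a:\Spec k_a\to Z\) be the resulting finite maps. We claim that
\[ G\simeq\bigoplus_ap_{a*}Q_{V_a}. \]
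Write \(\widetilde S=\lim S_\lambda\), with \(S_\lambda\) finite over \(S\) and having the same points and residue fields as \(\widetilde S\). By proper base change, \(i_\lambda^*j_{\lambda*}\KW\) is independent of \(\lambda\) and pushes forward to \(G\). By (P4), its colimit over \(\lambda\) is \((Q_{V_a})_a\). This proves the claim.

Each \(p_{a*}\) is t-exact and conservative by (P2) and (P3). By Theorem \ref{thm:nearby}, Lemma \ref{lem:glue} applies, and there is an epimorphism
\[ (\pi_2G)\{1\}\longrightarrow p_{a*}\kM_{k_a}\{-1\} \]
onto a nonzero object of the heart. The target is acyclic, because Milnor K-theory vanishes in negative degrees. Hence \((\pi_2G)\{1\}\) is not effective, and neither square is cartesian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dedekind}]
Here \(Z\) is a finite set of points, and the component of \(G\) at \(x\) is \(Q_{\cO_{D,x}}\). So Lemma \ref{lem:glue} applies. Its two sequences give (2), since the map \(\KW_Z\to\pi_0G\) preserves the unit and hence is the inclusion of the first summand.

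Both vertical fibers are \(F=\KW_D\{1\}\). By (2), (P2) and Theorem \ref{thm:yes}, \(F\{1\}\) is effective. Thus \(f^{-1}F\simeq F\), and the squares formed with \(f^{-1}\) are cartesian.

The last map of Theorem \ref{thm:nearby} induces a map
\[ \theta:F\longrightarrow i_*\kM_Z\{-1\}[2]=i_*(\HZ/2)\{-1\}[2] \]
with acyclic target. Over \(U\), the fiber of \(\theta\) is \(\KW_U\{1\}\). The kernel of \(\KW_Z\{-1\}\to\kM_Z\{-1\}\) is \(\KW_Z\). So over \(Z\), the fiber of \(\theta\) is an extension of \(\KW_Z\{1\}\) by \((\KW_Z\oplus\KW_Z)[2]\). It is therefore effective, and must be \(f^0F\). Lemma \ref{lem:reform}(1) now gives (1).
\end{proof}

\subsection{Witt K-theory along the special fiber}\label{ss:nearby}
We return to the ring \(V\) and write \(Q=Q_V\). We first work modulo \(\eta\).

\begin{lemma}\label{lem:modeta}
The spectrum \(N=i^*j_*(\HZ/2)\) is \(\kM_k\oplus\kM_k\{-1\}\), with generators \(1\) and \([\varpi]\). There is a cofiber sequence \(N\to Q/\eta\to N\{-1\}[2]\), natural in \(V\).
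\end{lemma}
\begin{proof}
Base change and purity for motivic cohomology over \(V\) \cite{Sp} give a cofiber sequence \(\HZ/2\to N\to(\HZ/2)\{-1\}\). The second map is the residue, and multiplication by \([\varpi]\) splits it. Over \(k\) we have \(\HZ/2\simeq\kM_k\). For the last statement, apply \(i^*j_*\) to the sequence of Theorem \ref{thm:known}(2) over \(K\).
\end{proof}

To lift this computation we must show that \(Q\) has no \(\eta\)-periodic part. This is not formal, because \(i^*\) need not commute with \(\eta\)-completion.

\begin{lemma}\label{lem:estimate}
Suppose that \(t=\trdeg K\) is finite. Then \(Q(k,n)\) is \((n-t-2)\)-connective.
\end{lemma}
\begin{proof}
\emph{Step 1: a formula for \(i^*\).} For a Nisnevich sheaf of spectra \(\mathcal F\) on \(\Sm_V\), put
\[ \Psi\mathcal F(Y)=R\Gamma_\Nis(Y_k,i^{-1}\mathcal F), \]
where \(i^{-1}\) is the pullback between small Nisnevich sites. The sequence \(j_\#j^*\mathcal F\to\mathcal F\to\Psi\mathcal F\) is a cofiber sequence of Nisnevich sheaves, as one sees on each small site. By the localization theorem, \(i_*i^*E\) is therefore the motivic stabilization of the prespectrum \((\Psi E(-,n))_n\). Nisnevich sheaves of spectra are closed under colimits of presheaves, so their motivic localization is the singular construction. We obtain
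\begin{equation}\label{eq:formula}
Q(k,n)\simeq\colim_r\big|\Psi(Rj_*I^{n+r})(\Delta^\bullet_V\times\Gm^{\wedge r})\big|.
\end{equation}
The term in simplicial degree \(m\) is a summand of the value on \(Y=\A^m_V\times\Gm^r\). Fix such a \(Y\).

\emph{Step 2: \(\Psi(Rj_*\kM_n)(Y)\) is discrete for all \(n\).} Let \(\epsilon\) be the map from the \'etale to the Nisnevich site. The Nisnevich complex \(Rj_*\Z/2(n)\) lies in degrees \(\le n\). Indeed, it is an extension of \(i_*\Z/2(n-1)[-1]\) by \(\Z/2(n)\), and the latter lies in degrees \(\le n\) by \cite[Cor.~4.4]{Ge}. The Beilinson--Lichtenbaum theorem on \(Y_K\) then gives
\[ Rj_*\Z/2(n)\simeq\tau^{\le n}Rj_*R\epsilon_*\Z/2. \]
Taking the cofiber of \(\tau\), we find that \(Rj_*\kM_n\) is the \(n\)-th cohomology sheaf of \(Rj_*R\epsilon_*\Z/2\). Comparing stalks, \(i^{-1}Rj_*\kM_n\) is the \(n\)-th cohomology sheaf of \(R\epsilon_*(i^*Rj_*\Z/2)\) on \(Y_k\). Fields of characteristic \(2\) have \(2\)-cohomological dimension at most one. So, in the notation of Theorem \ref{thm:BK}, there is an exact sequence
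\[
0\to R^1\epsilon_*M^{n-1}\to i^{-1}Rj_*\kM_n\to\epsilon_*M^n\to0.
\]
It suffices to show that \(\epsilon_*M^a\) and \(R^1\epsilon_*M^a\) have no higher cohomology on \(Y_k\), for every \(a\).

The kernel in Theorem \ref{thm:BK} is finitely filtered by quasi-coherent sheaves. It is therefore \(\epsilon_*\)-acyclic and has no higher cohomology on the affine scheme \(Y_k\). Since \(\epsilon_*\Omega^a_{\log}=\kM_a\), we get for \(q>0\)
\[
H^q_\Nis(Y_k,\epsilon_*M^a)=H^q_\Nis(\A^m_k\times\Gm^r,\kM_a\oplus\kM_{a-1})=0.
\]
The last equality holds because \(\kM\) is a homotopy module. Next, consider the exact sequence
\[
H^{q+1}_\et(Y_k,M^a)\to H^q_\Nis(Y_k,R^1\epsilon_*M^a)\to H^{q+2}_\Nis(Y_k,\epsilon_*M^a).
\]
For \(q>0\) its first term vanishes, since Noetherian affine \(\F_2\)-schemes have \'etale \(2\)-cohomological dimension at most one. Its last term vanishes by the preceding computation.

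\emph{Step 3.} The stalks of \(i^{-1}Rj_*I^n\) are \(R\Gamma_\Nis(R[1/2],I^n)\), where \(R\) is henselian local and ind-\'etale over \(Y\), with residue characteristic \(2\). The polynomial \(x^2+x+2\) splits in \(R\), so \(-7\) is a square. Hence every field that is a point of an \'etale \(R[1/2]\)-scheme is nonreal. Its transcendence degree is at most \(t+m+r\). By (W2),
\[ \Psi(Rj_*I^n)(Y)=0\qquad\text{for } n>t+m+r+2. \]
Descending induction on \(n\), using Step 2 and \(I^n/I^{n+1}=\kM_n\), shows that \(\Psi(Rj_*I^n)(Y)\) is discrete for all \(n\). So in \eqref{eq:formula} every term is connective, and the term in simplicial degree \(m\) vanishes for \(m<n-t-2\), whatever the value of \(r\). The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nearby}]
Suppose first that \(\trdeg K\) is finite. Call a homotopy module \(M\) over \(k\) \emph{small} if, for each function field \(F\) of a smooth \(k\)-variety, \(M_n(F)=0\) for \(n\gg0\). By (P3), a small homotopy module on which \(\eta\) is surjective is zero. By (W1), \(\KW_k\) is small.

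Each such \(F\) is the residue field of a discrete valuation ring essentially smooth over \(V\), and \(Q\) commutes with this base change. So every \(\pi_mQ\) is small by Lemma \ref{lem:estimate}. For \(m\ne0,2\), Lemma \ref{lem:modeta} shows that \(\eta\) is surjective on \(\pi_mQ\). Hence \(\pi_mQ=0\) for these \(m\). The long exact sequence for \(\eta\) then gives
\begin{equation}\label{eq:modeta}
(\pi_0Q)/\eta\simeq N,\qquad(\pi_2Q)/\eta\simeq N\{-1\}.
\end{equation}

For \(V=\Z_{(2)}\), choose \(\sigma\in\pi_2Q(\F_2,1)\) lifting the generator \(1\) of \(N\{-1\}\). Pull \(\sigma\) back to every \(V\). Multiplication by \([\varpi]\) acts on \(\KW_K\) and hence on \(Q\), while \(h\) acts by zero. We thus obtain maps
\[
(1,[\varpi]):\KW_k\oplus\KW_k\{-1\}\to\pi_0Q,\qquad
(\sigma,[\varpi]\sigma):\KW_k\{-1\}\oplus\KW_k\{-2\}\to\pi_2Q.
\]
By \eqref{eq:modeta} and Lemma \ref{lem:modeta}, both are equivalences modulo \(\eta\). So \(\eta\) is invertible on their kernels and cokernels. These are small, hence zero.

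In general, \(V\) is the filtered union of the discrete valuation rings \(V_\alpha=V\cap K_\alpha\), where \(K_\alpha\) runs through the finitely generated subfields containing \(\varpi\). By (P4), \(j_*\KW_K\) is the colimit of the pullbacks of the \(j_*\KW_{K_\alpha}\). Hence \(Q_V\) is the colimit of the pullbacks of the \(Q_{V_\alpha}\). By (P4) again, its homotopy groups on function fields are filtered colimits of those of the \(Q_{V_\alpha}\). So the vanishing and the two isomorphisms hold for \(V\).

The final map in the statement is the composite \(Q\to Q/\eta\to N\{-1\}[2]\to\kM_k\{-2\}[2]\).
\end{proof}

\begin{remark}\label{rmk:nonnoeth}
Let \(S\) be the spectrum of a valuation ring of \(\overline\Q\) with residue characteristic \(2\). Then \(V(2)\) is not open, yet both squares are cartesian. Indeed, as in the last proof, \(G\) is the colimit of the pullbacks of the \(Q_{V_\alpha}\) for number fields \(K_\alpha\). So Lemma \ref{lem:glue} applies, and \((\pi_2G)\{2\}\) is effective. Every uniformizer eventually becomes a square, so the colimit of the corresponding spectra \(N\) is \(\kM\). By \eqref{eq:modeta}, \((\pi_2G)\{1\}\) is an extension of \(\kM\) by \((\pi_2G)\{2\}\), and is therefore effective.
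\end{remark}

\section{Comparison with motivic cohomology}\label{sec:HZ}

We use that, over a perfect field, an effective spectrum \(E\) is very effective if and only if the Nisnevich sheaf \(E(-,0)\) is connective \cite[Prop.~4]{Ba17}.

\begin{proof}[Proof of Corollary \ref{cor:HZ}]
Over a perfect field, the fiber of \(\Sph/\eta\to\HZ\) is \(f^1(\Sph/\eta)=f^0((\Sph/\eta)\{-1\})\{1\}\). It is \(1\)-connective because \(K^M_{-1}=0\). By (P1) and Theorem \ref{thm:BEM}, the fiber is \(1\)-connective over \(\Z\), and hence over every \(S\). Thus \(\pi_0\HZ_S\simeq\KM_S\).

The fiber of \(T_S\to\HZ_S\) is the vertical fiber of the first square \eqref{eq:squares}. Since \(\HZ_S\) is effective, (2) follows from Theorem \ref{thm:no} and Lemma \ref{lem:reform}.

For (1), we may assume that \(S\) lies over \(B\) as in \S\ref{sec:pure}. The cofiber sequence \(\KW_S\{1\}\to T_S\to\HZ_S\) shows that \(T_S\) is effective and stable under base change, and that \(T_S(-,0)\) is coconnective. Over a perfect field, the fiber of \(\Sph\to T=f^0\pi_0\Sph\) is \(f^0\tau_{\ge1}\Sph\), the suspension of a very effective spectrum. By (P1) the fiber has this property over \(B\), and hence over \(S\). So \(T_S\simeq\tau^{\mathrm{eff}}_{\le0}\Sph\). The fiber of \(\HZ_S/2\to\kM_S\) is zero or \((\HZ_S/2)\{-1\}[1]\), which is acyclic. This proves (1).

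For (3), let \(g:S\to\Spec k\), where \(k\) is a prime field of exponential characteristic \(p\). Let \(E\in\SH(k)\) be \(\Z[1/p]\)-linear, and let \(V\) be a henselian valuation ring over \(k\). Then \(E(V,n)\simeq E(V_{\mathrm{perf}},n)\) \cite{EK}. The ring \(V_{\mathrm{perf}}\) is ind-smooth over \(k\), by the local uniformization theorems of Zariski and Temkin; see \cite{AD}. So \(E(V,n)\) is a filtered colimit of Nisnevich stalks of \(E(-,n)\). Consequently \(g^*E\) is coconnective, respectively acyclic, whenever \(E\) is.

Apply this first to \(\KM_k[1/p]\). If \(p>1\), the Geisser--Levine theorem gives \(\KM_k/p\simeq\HZ/p\), whose pullback is coconnective by Theorem \ref{thm:BEM}. Hence \(p\) is invertible on the positive homotopy groups of \(g^*\KM_k\). These groups therefore vanish, and \(g^*\KM_k\simeq\KM_S\). Apply it next to \(\tau_{\ge1}\HZ_k\), which is acyclic, and is \(\Z[1/p]\)-linear by the Geisser--Levine theorem. It follows that \(\HZ_S\to\KM_S\) has acyclic fiber, so \(\HZ_S\simeq f^0\KM_S\). Theorem \ref{thm:yes} gives the last assertion.
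\end{proof}

\end{document}
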